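\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Spec}{\mathsf{Spec}\,}
\newcommand{\gr}{\mathsf{gr}\,}
\newcommand{\mf}{\mathsf{mf}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

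\title{Morita equivalences and Frobenius numbers of blocks with normal defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$, and let $B$
be a block over $k$ with a normal defect group $P$ and inertial quotient $L$.
We show that the Morita equivalence class of $B$ determines $L$, the
K\"ulshammer--Puig class, and the action of $L$ on the associated graded
algebra of $kP$. This gives an exact formula for the Frobenius number of $B$
whenever $P$ is abelian or $L$ is solvable, refining the bound two which
Benson, Kessar and Linckelmann obtained for $P$ and $L$ both abelian.
For $L$ abelian and $|P|\le p^d$, the logarithm of the largest Morita
Frobenius number has order $\sqrt{d\log d}$. Strong Frobenius numbers are
unbounded even when $P$ and $L$ are both abelian.
\end{abstract}

\maketitle

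%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Our aim is to decide when two blocks with normal defect groups are Morita
equivalent, and thereby to compute their Frobenius numbers. Benson, Kessar and
Linckelmann~\cite{BKL} proved that the Frobenius number is at most two if the
defect group and the inertial quotient are both abelian, and the value two
occurs by~\cite{BK}. Blocks with arbitrarily large Morita Frobenius numbers
were then constructed by Livesey~\cite{Li} over a discrete valuation ring, and
by Eisele and Livesey~\cite{EiL} over a field. The blocks in~\cite{EiL} have
normal elementary abelian defect groups and metabelian inertial quotients.
These lower bounds rest on calculations in particular families. We obtain ours
from a rigidity theorem which holds for all blocks with normal defect groups.

Fix an algebraically closed field $k$ of characteristic $p$, and let $\CO$ be
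$k$ or the Witt ring $W(k)$. For a finite dimensional algebra $A$, we write
$\gr A$ for the graded algebra associated with the radical filtration.

\begin{theorem}\label{th:rigid}
Let $P$, $Q$ be finite $p$-groups, let $L\le\Aut(P)$ and $M\le\Aut(Q)$ be
$p'$-subgroups, and let $\alpha\in H^2(L,k^\times)$ and
$\beta\in H^2(M,k^\times)$. Suppose that $k_\alpha(P\rtimes L)$ and
$k_\beta(Q\rtimes M)$ are Morita equivalent. Then they are isomorphic, and
there is an isomorphism $\theta\colon L\to M$ with $\theta^*\beta=\alpha$
and the following properties.
\begin{enumerate}
\item There is a $\theta$-equivariant isomorphism of graded algebras
$\gr kP\cong\gr kQ$.
\item If $L$ is solvable, there is a $\theta$-equivariant isomorphism of
algebras $kP\cong kQ$.
\item If $P$ and $Q$ are abelian, there is a $\theta$-equivariant
isomorphism of groups $P\cong Q$.
\end{enumerate}
\end{theorem}

The conclusions of (ii) and (iii) clearly imply that the two twisted group
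algebras are isomorphic, so in these cases the classification is complete.

For a power $q$ of $p$, the Frobenius twist $A^{(q)}$ of an $\CO$-algebra $A$
is obtained by applying the $q$-th power Frobenius automorphism of $\CO$ to
the structure constants. The \emph{Frobenius number} of $A$ is the least
$n\ge1$ with $A\cong A^{(p^n)}$. The \emph{Morita Frobenius number} $\mf(A)$
is defined in the same way using Morita equivalence. We identify
$H^2(L,\CO^\times)$ with $H^2(L,k^\times)$; choosing a cocycle with values in
the $p'$-roots of unity shows that
$\CO_\alpha(P\rtimes L)^{(q)}\cong\CO_{\alpha^q}(P\rtimes L)$.
For a group $\Gamma$ containing $L$, put
\[ \nu(\Gamma)=\min\{\,n\ge1 \mid \alpha^{p^n}\text{ is conjugate to }\alpha
\text{ under }N_\Gamma(L)\,\}. \]

\begin{theorem}\label{th:Fr}
Let $P$ be a finite $p$-group, $L\le\Aut(P)$ a $p'$-subgroup and
$\alpha\in H^2(L,k^\times)$.
\begin{enumerate}
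\item We have
$\nu(\Aut(\gr kP))\le\mf(k_\alpha(P\rtimes L))\le\nu(\Aut(kP))$,
where $\Aut(\gr kP)$ is the group of graded algebra automorphisms.
\item If $L$ is solvable, the Frobenius number and the Morita Frobenius number
of $k_\alpha(P\rtimes L)$ both equal $\nu(\Aut(kP))$.
\item If $P$ is abelian, the Frobenius number and the Morita Frobenius number
of $\CO_\alpha(P\rtimes L)$ both equal $\nu(\Aut(P))$.
\end{enumerate}
\end{theorem}

In this notation, the proof of \cite[Theorem~1.1]{BKL} shows that
$\nu(\Aut(P))\le2$ when $P$ and $L$ are abelian. Part (iii) gives the exact
value, with no hypothesis on $L$.

K\"ulshammer~\cite{Ku} showed that a block with normal defect group $P$ and
inertial quotient $L$ is a matrix algebra over $\CO_\alpha(P\rtimes L)$, where
$\alpha$ is its K\"ulshammer--Puig class. Conversely, each such twisted group
algebra is a block of a central $p'$-extension of $P\rtimes L$. So we obtain
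the following.

\begin{cor}
Blocks with normal defect groups which are Morita equivalent over $k$ have
isomorphic inertial quotients, with matching K\"ulshammer--Puig classes.
If the defect groups are abelian, then the corresponding blocks over $W(k)$
are also Morita equivalent.
\end{cor}

We next determine what replaces the bound two when $L$ is abelian and $P$ is
arbitrary. Let $g(d)$ be the largest order of a permutation of $d$ points.
Landau~\cite{La} proved that $\log g(d)\sim\sqrt{d\log d}$.

\begin{theorem}\label{th:growth}
Consider blocks over $\CO$ with a normal defect group and an abelian inertial
quotient.
\begin{enumerate}
\item If the defect is at most $d$, the Frobenius number is at most $g(d)$.
\item Given pairwise coprime integers $n_1,\dots,n_r\ge2$, there is such a
block, with defect group of class two and order $p^{23(n_1+\dots+n_r)}$, whose
Frobenius number and Morita Frobenius number both equal $n_1\cdots n_r$.
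\end{enumerate}
Hence the largest Morita Frobenius number in defect at most $d$ lies between
$g(\lfloor d/23\rfloor)$ and $g(d)$.
\end{theorem}

The defect of the blocks in~\cite{EiL} is exponential in the Morita Frobenius
number, and it is pointed out there that this leaves room for a logarithmic
bound in the rank of the defect group. Theorem~\ref{th:growth} excludes even a
polynomial bound in the defect. Some bound in terms of the defect group follows
from Donovan's conjecture, a proof of which is announced in~\cite{OA}; we do
not use it.

The introduction of~\cite{BKL} leaves open whether the bound two holds for the
strong Frobenius numbers of Eaton and Livesey~\cite{EaL}. It does not.

\begin{theorem}\label{th:strong}
For every $n\ge2$ there is a block over $k$ with a normal abelian defect group
and an abelian inertial quotient whose strong Frobenius number is divisible
by~$n$.
\end{theorem}

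Theorem~\ref{th:rigid} follows from a statement about restricted enveloping
algebras, Theorem~\ref{th:gr}, which occupies Sections~2--4.
Theorems~\ref{th:rigid} and~\ref{th:Fr} are deduced in Section~5, and
Theorems~\ref{th:growth} and~\ref{th:strong} in Section~6.

The Jennings--Quillen description of the associated graded algebra was applied
to these blocks, for abelian $L$, in~\cite{BKL2}. Zhang and Zhou~\cite{ZZ}
proved that a block Morita equivalent over $k$ to the group algebra of a
$p$-group is nilpotent, which gives the case $M=1$ of Theorem~\ref{th:rigid}.
They test derivations on the first radical layer, and Lemma~\ref{le:der} below
is a graded form of that idea. In characteristic zero, self-equivalences of
blocks with normal defect groups were studied by Livesey and Marchi~\cite{LM}
using Weiss' criterion, which is not available over $k$.

\begin{remark}
We do not know whether solvability can be dropped from part (ii) of
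Theorems~\ref{th:rigid} and~\ref{th:Fr}. It is automatic for $p=2$ by the odd
order theorem. So the exact Morita Frobenius number over $k$ is left open only
when $p$ is odd, $P$ is non-abelian and $L$ is not solvable. One cannot expect
$P\cong Q$ in Theorem~\ref{th:rigid}\,(ii), even for $L=1$, by~\cite{GMR}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graded Morita bimodules.}

In Sections~2--4 we let $\fg=k\otimes_{\bF_p}\fg^\circ$, where $\fg^\circ$ is a
finite graded restricted Lie algebra over $\bF_p$ generated in degree one. Let
$L$ be a $p'$-group of graded automorphisms of $\fg^\circ$, and let
$\alpha\in H^2(L,k^\times)$. Put $V=\fg_1$, so that $L$ acts faithfully on $V$.
Let $A=\su(\fg)$ be the restricted enveloping algebra, and let
\[ B=A\rtimes_\alpha L=\bigoplus_{l\in L}A\hat l,\qquad
\hat l a=l(a)\hat l,\qquad B_0=k_\alpha L. \]
We write $y^p$ for the $p$-map of $\fg\subseteq A$. The \emph{leading term}
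$\bar a$ of $a\in A$ refers to the Poincar\'e--Birkhoff--Witt (PBW) filtration
by length; it lies in the truncated symmetric algebra
$S(\fg)/(y^p\mid y\in\fg)$. Let $V'$, $A'$, $B'$ be constructed in the same way
from a second triple $(\fg',M,\beta)$.

A \emph{graded Morita bimodule} is an invertible graded $B$-$B'$-bimodule $X$
generated by $U=X_0$. Then $U$ is an invertible $B_0$-$B'_0$-bimodule, and
since $X$ is projective on each side, multiplication gives isomorphisms
\begin{equation}\label{eq:free}
A\otimes U\cong X\cong U\otimes A'.
\end{equation}
In particular $\dim A_i=\dim A'_i$ for all $i$. Passing to opposite algebras
exchanges the roles of the two triples.

\begin{theorem}\label{th:gr}
Let $X$ be a graded Morita bimodule. There are an element $w\in U$ which freely
generates $X$ on each side, a graded algebra isomorphism $\tau\colon A\to A'$
and a group isomorphism $\theta\colon L\to M$ such that
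\[ aw=w\tau(a),\qquad \hat l w\in k^\times w\,\widehat{\theta(l)}
\qquad(a\in A,\ l\in L). \]
In particular, $\tau$ is $\theta$-equivariant and $\theta^*\beta=\alpha$.
\end{theorem}

We call $X$ \emph{split} if $Vw\subseteq wV'$ for some non-zero $w\in U$.

\begin{lemma}\label{le:split}
Theorem~\ref{th:gr} holds if $X$ is split.
\end{lemma}

\begin{proof}
There is a graded homomorphism $\tau\colon A\to A'$ with $aw=w\tau(a)$. It is
injective by~\eqref{eq:free}, and hence bijective. The vectors $\hat lw$
satisfy the same equation with $\tau l^{-1}$ in place of $\tau$, and the
vectors $w\hat m$ satisfy it with $m^{-1}\tau$. The maps $\tau l^{-1}$ are
distinct, so the $\hat lw$ are linearly independent, being simultaneous
eigenvectors with distinct eigenvalues. The same holds for the $w\hat m$.
On the other hand $\dim U=\sum_i d_id'_i$, where $d_i$ and $d'_i$ are the
dimensions of corresponding simple modules for $B_0$ and $B_0'$. So
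$\dim U\le\sqrt{|L||M|}$ by the Cauchy--Schwarz inequality. Thus
$\dim U=|L|=|M|$, and both families are bases of $U$. Comparing eigenvalues
gives a bijection $\theta$ with
$\hat lw\in k^\times w\,\widehat{\theta(l)}$. The remaining assertions hold
because $bw=w\psi(b)$ defines an algebra isomorphism $\psi\colon B\to B'$.
\end{proof}

The left action of $A$ on $U\otimes A'$ is given by a graded algebra
homomorphism
\[ \rho\colon A\to\End_k(U)\otimes A',\qquad\text{with}\qquad
\rho(l(a))=(\hat l\otimes1)\rho(a)(\hat l\otimes1)^{-1}. \]
For $v\in V$ and $f\in V'^*$, put $\rho_f(v)=(1\otimes f)\rho(v)\in\End_k(U)$.
Let $E$ be the algebra of degree zero endomorphisms of $X$ as an
$A$-$A'$-bimodule. Equivalently, $E$ is the centraliser in $\End_k(U)$ of all
the $\rho_f(v)$. Conjugation by the elements $\hat l$ and $\hat m$ defines
commuting actions of $L$ and $M$ on $E$.

\begin{lemma}\label{le:E}
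The algebra $E$ is semisimple, and $E^L=E^M=k$.
\end{lemma}

\begin{proof}
An element of $E^L$ is $B$-linear, so it is right multiplication by an element
of $B'_0$ centralising $A'$. Such an element is a scalar because $M$ is
faithful on $V'$. Similarly $E^M=k$.

The subspace $J(E)X=J(E)U\cdot A'$ is a proper $B$-$B'$-subbimodule of $X$.
Since $U$ is invertible, $J(E)U=\varepsilon U$ for a central idempotent
$\varepsilon\ne1$ of $B_0$. So $J(E)X=\varepsilon X$, and
$(1-\varepsilon)B\varepsilon=0$. Now $B_1\varepsilon\cong V\otimes
B_0\varepsilon$ as a left $B_0$-module. Hence the class of $B_0$-modules on
which $\varepsilon$ acts as the identity is closed under tensoring with $V$.
As $V$ is faithful, every simple $kL$-module occurs in some $V^{\otimes n}$.
Any simple $B_0$-module $S'$ occurs in $(S'\otimes S^*)\otimes S$ for any other
simple module $S$. So $\varepsilon\ne0$ would force $\varepsilon=1$. Therefore
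$J(E)=0$.
\end{proof}

\begin{lemma}\label{le:reduce}
If $E\ne k$, there are an idempotent $e\in E$ and proper subgroups $L_e<L$ and
$M_e<M$ such that $eX$ is a graded Morita bimodule for $A\rtimes_\alpha L_e$
and $A'\rtimes_\beta M_e$.
\end{lemma}

\begin{proof}
We first find a commutative semisimple subalgebra $E_0\ne k$ of $E$ which is
stable under $L$ and $M$. If $Z(E)\ne k$, take $E_0=Z(E)$. Otherwise $E$ is a
matrix algebra, and some $m\in M$ acts as conjugation by a non-scalar unit
$\gamma$. A $p'$-power of $\gamma$ is scalar, so $k[\gamma]$ is semisimple.
Since $L$ commutes with $m$, the element $\gamma$ is an eigenvector for $L$.
For $m'\in M$, the element $m'(\gamma)$ is an eigenvector with the same
character, so $\gamma^{-1}m'(\gamma)\in E^L=k$. Take $E_0=k[\gamma]$.

By Lemma~\ref{le:E}, each of $L$ and $M$ is transitive on the primitive
idempotents of $E_0$. Let $e$ be one of these, with stabilisers $L_e$ and
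$M_e$, and write $B_e$ and $B'_e$ for the corresponding subalgebras of $B$ and
$B'$. Then
\[ X=\bigoplus_{lL_e\in L/L_e}\hat l\,eX=eX\otimes_{B'_e}B'. \]
As a right $B'_e$-module, $X$ is a progenerator and is a direct sum of copies
of $eX$. So $eX$ is a progenerator. A $B'_e$-endomorphism of $eX$ extends
uniquely to a $B'$-endomorphism of $X$, which is multiplication by some
$b\in B$. The component of $b$ belonging to a non-trivial coset $lL_e$ maps
$eX$ into $\hat l\,eX$. It therefore annihilates $eX$, hence $X$, and so it is
zero. Thus $\End_{B'_e}(eX)=B_e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the action of $L$ on the centre of $\fg$.}

Throughout this section, $X$ is a graded Morita bimodule with $E=k$. Let $I$ be
the kernel of $T(V)\to A$, and define $I'$ similarly. Iterating the isomorphism
$V\otimes U\to U\otimes V'$ gives an isomorphism
\begin{equation}\label{eq:T}
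T(V)\otimes U\to U\otimes T(V').
\end{equation}
By~\eqref{eq:free}, it carries $I_j\otimes U$ onto $U\otimes I'_j$ for all $j$.

\begin{lemma}\label{le:high}
Let $y\in Z(\fg)_n$ satisfy $y^p=0$. If $(p,n)\ne(2,1)$, then $L$ fixes $y$.
\end{lemma}

\begin{proof}
Put $N=pn$, so that $N>n+1$. Let $\tilde\fg$ be the restricted Lie algebra
generated by $V$ subject to the relations of $\fg$ of degree less than $N$.
Then $\tilde A=\su(\tilde\fg)=T(V)/(I_j\mid j<N)$, and $\tilde\fg\to\fg$ is
bijective in degrees less than $N$. In degree $N$, the kernel of
$\tilde A\to A$ is contained in $\tilde\fg_N$. Define $\tilde\fg'$ and
$\tilde A'$ similarly. By~\eqref{eq:T}, $\rho$ lifts to an injective
homomorphism $\tilde\rho\colon\tilde A\to\End_k(U)\otimes\tilde A'$, with the
same equivariance property.

Regard $y$ as an element of $\tilde\fg_n$. It is central because $n+1<N$, so
$r=y^p$ is central in $\tilde A$. Since $r$ maps to zero in $A$, we may write
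$\tilde\rho(r)=\sum_jc_j\otimes r'_j$, where the $r'_j$ form a basis of
$\tilde\fg'_N$. For $v\in V$ write $\tilde\rho(v)=\sum_id_i\otimes x'_i$, where
the $x'_i$ form a basis of $V'$. These two elements commute. By the PBW theorem
the products $x'_ir'_j\equiv r'_jx'_i$ are linearly independent modulo
$\tilde\fg'$. Hence $c_jd_i=d_ic_j$ for all $i$ and $j$, and so $c_j\in E=k$.
Thus $\tilde\rho(r)$ commutes with each $\hat l\otimes1$, and $L$ fixes $r$.
This says that $(l(y)-y)^p=0$ in $\tilde\fg$.

It remains to see that a non-zero $x\in\fg_n$ has $x^p\ne0$ in $\tilde\fg$.
Choose a linear form $\lambda$ on $\fg$, supported in degree $n$, with
$\lambda(x)\ne0$. Adjoin to the Lie algebra $\fg$ a central element $c$ of
degree $N$ with $c^p=0$, and add $\lambda(\,\cdot\,)^pc$ to the $p$-map. The
result is a graded restricted Lie algebra which agrees with $\fg$ in degrees
less than $N$. It therefore receives a homomorphism from $\tilde\fg$, and the
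image of $x^p$ has non-zero $c$-coefficient.
\end{proof}

\begin{lemma}\label{le:two}
Let $p=2$ and $C=\{t\in Z(\fg)_1\mid t^2=0\}$. Then $L$ acts trivially on $C$.
\end{lemma}

\begin{proof}
Define $C'\subseteq V'$ in the same way. The subspace $C$ is defined over
$\bF_2$. An element of odd order cannot act on it as a pseudo-reflection, since
the single non-trivial eigenvalue would lie in $\bF_2$.

\emph{Step 1: quadratic duals.} The space $I_2$ consists of symmetric tensors,
and $R=T(V^*)/(I_2^\perp)$ is the quotient of $S(V^*)$ by the quadratic forms
$v\mapsto\lambda(v^2)$, $\lambda\in\fg_2^*$. The closed points of $\Spec R$ are
the $t\in V$ with $t^2=0$, and the tangent space at $t$ is
$\{v\in V\mid[t,v]=0\}$. So $C$ is the set of points at which the tangent
space has dimension $\dim V$. Define $R'$ similarly.

The algebras $\Lambda=R\rtimes_\alpha L$ and $\Lambda'=R'\rtimes_\beta M$ are
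the quadratic duals of $B$ and $B'$ over $B_0$ and $B_0'$. Since $U$ is
invertible, the transpose of the isomorphism
$B_1\otimes_{B_0}U\cong U\otimes_{B'_0}B'_1$ is again an isomorphism.
In terms of dual bases $x_j$, $x_j^*$ of $V$ and $V^*$, it is
\begin{equation}\label{eq:mate}
U\otimes V'^*\to V^*\otimes U,\qquad
w\otimes f\mapsto\sum_jx_j^*\otimes\rho_f(x_j)w .
\end{equation}
By~\eqref{eq:T} it matches the relations of $R'$ with those of $R$. So it makes
$Y=R\otimes U\cong U\otimes R'$ into an invertible
$\Lambda$-$\Lambda'$-bimodule.

\emph{Step 2: $\rho(C)\subseteq\End_k(U)\otimes C'$.} Let $t\in C$, with
maximal ideal $\fm$. As $|L|$ is odd, the radical of a finite dimensional
$\Lambda$-module equals its radical over $R$, and likewise for $\Lambda'$. Apply
the equivalence $-\otimes_\Lambda Y$ to $(R/\fm^2)\otimes_R\Lambda$. We find
that the $R'$-module $(R/\fm^2)\otimes U$ has semisimple radical
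$(\fm/\fm^2)\otimes U$, of dimension $\dim V\cdot\dim U$. Its top is $U$, with
$f\in V'^*$ acting as $\rho_f(t)$. The radical is a quotient of the direct sum
of the cotangent spaces at the $\dim U$ points $t'$ occurring in the top,
counted with multiplicity. Each has dimension at most $\dim V'=\dim V$, so all
these points lie in $C'$. The top is semisimple, so $\rho_f(t)=0$ whenever $f$
vanishes on $C'$, as required.

It follows that $\dim C\le\dim C'$, and equality holds by symmetry. So
\eqref{eq:mate} carries $U\otimes C'^\perp$ onto $C^\perp\otimes U$. Writing
$S=k[C]$ and $S'=k[C']$ for the coordinate rings, we obtain a quotient bimodule
$\bar Y=S\otimes U\cong U\otimes S'$ of $Y$.

\emph{Step 3: invariants.} An element of $R^L$ is central in $\Lambda$, so it
acts on $Y$ as a central element $\sum_mz_m\hat m$ of $\Lambda'$. Here
$(f-m(f))z_m=0$ for all $f\in V'^*$. Let $m\ne1$ and $t'\in C'$. A non-zero
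linear form $f-m(f)$ is non-zero modulo $\fm_{t'}^2$, because the tangent space
at $t'$ is $V'$. Hence $z_m(t')=0$. As $R^L\to S^L$ is surjective, $S^L$ acts
on $\bar Y$ through a graded homomorphism $S^L\to S'$. This map is finite,
because $\bar Y$ is finitely generated over $S^L$ and free over $S'$.

\emph{Step 4: diagonalisation.} The graded algebra $\CT=S\otimes_{S^L}S'$ acts
on $\bar Y$. As $L$ induces no pseudo-reflections on $C$, the map
$\Spec S\to\Spec S^L$ is \'etale outside a cone of codimension at least two.
Since $S^L\to S'$ is finite and $\dim C=\dim C'$, the algebra $\CT$ is finite
\'etale over the complement $\Omega$ of a cone of codimension at least two in
$\Spec S'$. By the Zariski--Nagata purity theorem \cite[Expos\'e~X,
\S3]{SGA}, a finite \'etale cover of $\Omega$ extends to a finite \'etale cover
of $\Spec S'$. So $\tilde\CT=\Gamma(\Omega,\CT)$ is a graded finite \'etale
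$S'$-algebra. Its fibre at the origin is graded and \'etale over $k$, and thus
lies in degree zero. By the graded Nakayama lemma, $\tilde\CT$ is a product of
copies of $S'$.

Since $\bar Y$ is free over $S'$, we have $\bar Y=\Gamma(\Omega,\bar Y)$, which
is a $\tilde\CT$-module. Therefore $\bar Y$ is a direct sum of graded modules
on each of which $S$ acts through a graded homomorphism $S\to S'$ extending
$S^L\to S'$. Such a homomorphism is finite, and so it is an isomorphism. Any
two of them differ by an element of $L$, by Galois theory. In view
of~\eqref{eq:mate}, we obtain $U=\bigoplus_\varphi U_\varphi$, where the
$\varphi\colon C\to C'$ are distinct linear isomorphisms in one $L$-orbit and
\[ \rho(t)w=w\otimes\varphi(t)\qquad(t\in C,\ w\in U_\varphi). \]

\emph{Step 5.} Let $v\in V$, and let $a\in V'$ be a matrix entry of $\rho(v)$
from $U_\varphi$ to $U_{\varphi'}$, with $\varphi\ne\varphi'$. For $t\in C$,
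the relation $tv=vt$ gives $\varphi'(t)a=a\varphi(t)=\varphi(t)a$ in $A'$. By
the PBW theorem, $a$ and $(\varphi'-\varphi)(t)$ are linearly dependent. But
$\varphi'-\varphi$ has rank at least two, as there are no pseudo-reflections,
so $a=0$. Hence the projections onto the $U_\varphi$ lie in $E=k$, and only one
$\varphi$ occurs. Then $\rho(t)=1\otimes\varphi(t)$ commutes with each
$\hat l\otimes1$, and so $L$ fixes $t$.
\end{proof}

\begin{prop}\label{pr:centre}
If $E=k$, then $L$ acts trivially on $Z(\fg)$ and $M$ acts trivially on
$Z(\fg')$.
\end{prop}

\begin{proof}
Suppose that $l\in L$ has a homogeneous eigenvector in $Z(\fg)$ with eigenvalue
$\mu\ne1$. Its last non-zero $p^j$-th power has eigenvalue $\mu^{p^j}\ne1$.
This contradicts Lemma~\ref{le:high} or Lemma~\ref{le:two}. The statement for
$M$ follows by symmetry.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th:gr}.}

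We now find an ideal of $\fg$ which can be recognised from the graded Morita
equivalence class of $B$. Put $\fh=[V,L]\oplus\bigoplus_{i\ge2}\fg_i$.

\begin{lemma}\label{le:der}
The common kernel of the derivations of $B$ of degree $-1$ is
$\su(\fh)\rtimes_\alpha L$.
\end{lemma}

\begin{proof}
Such a derivation $\partial$ kills $B_0$. For $a\in A$, write
$\partial(a)=\sum_l\partial_l(a)\hat l$. Then
\[ \partial_l(ab)=\partial_l(a)\,l(b)+a\,\partial_l(b). \]
Fix $l\ne1$, and let $y\in\fg$ be a homogeneous eigenvector of $l$ with
eigenvalue $\mu\ne1$ and of the largest possible degree. Then $y^p=0$, so
\[ \sum_{i=0}^{p-1}\mu^{p-1-i}\,y^i\,\partial_l(y)\,y^{p-1-i}=0. \]
The element $\partial_l(y)$ has smaller degree than $y$, so its leading term
does not involve $y$. If it were non-zero, the sum would have the non-zero
leading term $(\mu-1)^{p-1}y^{p-1}\overline{\partial_l(y)}$. Thus
$\partial_l(y)=0$.

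Let $x\in V$ be an eigenvector of $l$ with eigenvalue $\lambda$, and note that
$\partial_l(x)\in k$. If $\lambda=1$, then $xy=yx$ by the choice of $y$, and
applying $\partial_l$ gives $(\mu-1)\partial_l(x)y=0$. If $\lambda\ne1$, let $q$
be the nilpotency index of $x$, which is a power of $p$. Then
$0=\partial_l(x^q)=(\lambda-1)^{q-1}\partial_l(x)x^{q-1}$. In both cases
$\partial_l(x)=0$, and so $\partial_l=0$.

Hence $\partial$ preserves $A$ and is determined by its restriction to $V$,
which is an $L$-invariant linear form. Conversely, any such form, extended by
zero on $\fg_i$ for $i\ge2$, defines a derivation of $B$. In a PBW basis built
from bases of $V^L$ and $\fh$, these derivations are the linear combinations of
the partial derivatives in the variables from $V^L$. The result follows.
\end{proof}

Let $\CZ$ be the subalgebra of $Z(B)$ killed by all derivations of degree $-1$.
Suppose that $\fg\ne V$, and let $c$ be the least integer $c\ge2$ with
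$Z(\fg)_c\ne0$.

\begin{lemma}\label{le:ideal}
Suppose that $L$ acts trivially on $Z(\fg)$. Then $c$ is the least positive
degree in which $\CZ$ is non-zero. Let $q$ be the least power of $p$ such that
$\xi^q=0$ for some non-zero $\xi\in\CZ_c$. Then
\[ K:=\{\xi\in\CZ_c\mid\xi^q=0\}=\{y\in Z(\fg)_c\mid y^q=0\}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:der} we have $Z(\fg)_c\subseteq\CZ$. Let
$\xi=\sum_la_l\hat l\in\CZ$ be homogeneous of degree $n$, with $0<n\le c$. Then
$a_l\in\su(\fh)$, and $xa_l=a_l\,l(x)$ for all $x\in A$.

Suppose that $a=a_1\ne0$. Choose a homogeneous basis $x_i$ of $\fh$ containing
a basis of $\fh\cap Z(\fg)$, and let $j$ be the largest degree of a variable
occurring in $\bar a$. For $v\in V$ we have
$\sum_i(\partial\bar a/\partial x_i)[v,x_i]=0$. The terms involving a variable
of degree $j+1$ give
\[ \sum_{\deg x_i=j}(\partial\bar a/\partial x_i)\otimes[v,x_i]=0. \]
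The maps $[-,x_i]\colon V\to\fg_{j+1}$, for the non-central $x_i$ of degree
$j$, are linearly independent. So $\partial\bar a/\partial x_i=0$ for these
$x_i$, and they do not occur in $\bar a$. Thus $\bar a$ involves a central
variable of degree $j$. Since $[V,L]\cap Z(\fg)=0$, we have $j\ge c$. Hence
$n=c$ and $a_1\in Z(\fg)_c$.

Now suppose that $a_l\ne0$ for some $l\ne1$. Then $(x-l(x))\bar a_l=0$ for all
$x\in\fg$. So $\bar a_l$ is divisible by $\prod x^{p-1}$, where $x$ runs
over a homogeneous basis of $[\fg,l]$. If $\delta$ is the sum of the degrees of
this basis, then $n\ge(p-1)\delta$.

Choose $y\in[\fg,l]$ with eigenvalue $\mu\ne1$ as in the proof of
Lemma~\ref{le:der}. It is not central, so there is a homogeneous eigenvector
$y'$ of largest degree such that $z_l=[y,y']\ne0$. The element $z_l$ has larger
degree than $y$, so it is fixed by $l$, and $y'$ has eigenvalue $\mu^{-1}$. We
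claim that $z_l$ is central. Let $x\in V$ be an eigenvector. If $x$ is not
fixed, then $[x,z_l]=0$ by the choice of $y$. If $x$ is fixed, then $[x,y]=0$,
and $[x,z_l]=[y,[x,y']]=0$ by the choice of $y'$. This proves the claim. As $y$
and $y'$ are linearly independent, we obtain
\[ c\le\deg y+\deg y'\le\delta\le(p-1)\delta\le n\le c. \]
So $n=c$, $p=2$, and $[\fg,l]$ is spanned by $y$ and $y'$. This proves the first
assertion, and the whole lemma for odd $p$.

Continue with $p=2$ and $a_l\ne0$, $l\ne1$. As $V$ is defined over $\bF_2$, we
have $\dim[V,l]\ge2$. So $y,y'\in V$, $c=2$, the element $l$ has order three,
and $l$ acts trivially on $\fg_2$. Up to a non-zero scalar, $a_l=yy'+x$ with
$x\in\fg_2$. We have $y^2=0$, $[y,x]=0$ and $yy'y=z_ly$. So the equation
$ya_l=\mu a_ly$ gives $(1+\mu)x=\mu z_l$, and $x=\kappa z_l$ for some
$\kappa\in k$. Since $(yy')^2=z_l\,yy'$, we get
\[ a_l^q=z_l^{q-1}yy'+\kappa^qz_l^q . \]
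If this were zero, the PBW theorem would give $z_l^{q-1}=0$. The nilpotency
index of $z_l$ is a power of two, so then $z_l^{q/2}=0$, contrary to the choice
of $q$. Hence $a_l^q\ne0$.

Next, any two elements $l,l'\ne1$ in the support of $\xi$ commute. Indeed,
$H=\langle l,l'\rangle$ acts faithfully on the $\bF_2$-space
$[\fg_1^\circ,H]$, which has dimension at most four and no trivial constituent.
The only non-abelian subgroups of odd order in $GL_4(2)\cong A_8$ have order
$21$. For such an $H$, this space would be irreducible of dimension three. But
the bracket is a non-zero $H$-invariant alternating map on it, with values in
the trivial module $\fg_2^\circ$, which is impossible.

Each term $a_l\hat l$ centralises $A$. It also commutes with $\hat l'$ for $l'$
in the support of $\xi$, since $\xi$ is central and $ll'=l'l$. So the terms of
$\xi$ commute with each other, and $\xi^q=\sum_la_l^q\,\hat l^{\,q}$. The map
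$l\mapsto l^q$ is injective on $L$. Hence $\xi^q=0$ forces $a_l=0$ for all
$l\ne1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gr}]
By Lemma~\ref{le:split}, it is enough to show that $X$ is split. Take a
counterexample with $\dim A+|L|+|M|$ minimal. If $eX$ is split then so is $X$,
so Lemma~\ref{le:reduce} gives $E=k$. By Proposition~\ref{pr:centre}, $L$ and
$M$ act trivially on $Z(\fg)$ and $Z(\fg')$. If $\fg=V$, then $\fg'=V'$ by
dimensions. In that case $L=M=1$ and $\dim U=1$, so $X$ is split. Thus
$\fg\ne V$, and likewise $\fg'\ne V'$.

The bimodule $X$ induces graded isomorphisms $Z(B)\cong Z(B')$ and
$HH^1(B)\cong HH^1(B')$, compatible with the action of derivations on the
centre. So it identifies $\CZ$ with $\CZ'$. It therefore identifies the
subspace $K$ of Lemma~\ref{le:ideal} with its counterpart $K'$, and $KX=XK'$.
Hence $X/KX$ is a graded Morita bimodule for $B/KB$ and $B'/K'B'$.

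Now $K$ generates a non-zero $L$-stable restricted ideal $\mathfrak k$ of
$\fg$, which is defined over $\bF_p$ and lies in degrees at least two. We have
$B/KB=\su(\fg/\mathfrak k)\rtimes_\alpha L$, and similarly for $B'$. By
minimality, $X/KX$ is split. It agrees with $X$ in degrees zero and one, so $X$
is split too. This contradiction completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{th:rigid} and~\ref{th:Fr}.}

Let $D_i(P)$ be the dimension subgroups of $P$. By the theorems of Jennings and
Quillen~\cite{Qu}, there is a natural isomorphism $\gr kP\cong\su(\fg)$, where
$\fg^\circ=\bigoplus_iD_i(P)/D_{i+1}(P)$. This restricted Lie algebra is
generated by $\fg^\circ_1=P/\Phi(P)$, on which $L$ acts faithfully. The radical
of $k_\alpha(P\rtimes L)$ is generated by $J(kP)$, so
$\gr k_\alpha(P\rtimes L)=\su(\fg)\rtimes_\alpha L$.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
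Put $B=k_\alpha(P\rtimes L)$ and $B'=k_\beta(Q\rtimes M)$. The left and right
radical filtrations of an invertible $B$-$B'$-bimodule coincide, and the
associated graded module is a graded Morita bimodule. Theorem~\ref{th:gr}
provides $\theta$ and $\tau$, and proves (i). A lift of $w$ freely generates
the original bimodule on each side. It therefore defines an isomorphism
$\psi\colon B\to B'$ such that $\gr\psi$ extends $\tau$ and sends $\hat l$ to a
multiple of $\widehat{\theta(l)}$.

(ii) By the Wedderburn--Malcev theorem, we may compose $\psi$ with conjugation
by an element of $1+J(B')$ so that $\psi(k_\alpha L)=k_\beta M$. This does not
change $\gr\psi$. Put $A=kP$ and $A'=\psi^{-1}(kQ)$. These subalgebras are
normalised by the $\hat l$, and the two $L$-gradings
$B=\bigoplus_lA\hat l=\bigoplus_lA'\hat l$ induce the same grading on $\gr B$.
It suffices to find an automorphism of $B$ which fixes $k_\alpha L$ pointwise
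and carries $A$ to $A'$.

We descend the derived series of $L$. Suppose that $N$ is normal in $L$ and
that the subalgebra $B_N=\bigoplus_{n\in N}A\hat n$ equals
$\bigoplus_{n\in N}A'\hat n$. The group $N^\vee=\Hom(N,k^\times)$ acts on $B_N$
in two ways, by $a\hat n\mapsto\chi(n)a\hat n$ for $a\in A$ or for $a\in A'$.
Together with conjugation by the $\hat l$, this gives two actions of the
$p'$-group $G=N^\vee\rtimes L$, which agree on $L$. They differ by a
$1$-cocycle with values in the group $\CU$ of automorphisms of $B_N$ acting
trivially on both $k_\alpha N$ and $\gr B_N$.

The radical filtration gives $\CU$ a finite $G$-stable normal series whose
factors are elementary abelian $p$-groups. So $H^1(G,\CU)$ is trivial, and some
$\sigma\in\CU$ conjugates the first action to the second. In particular
$\sigma$ commutes with $L$. It therefore extends to an automorphism of
$B=B_N\otimes_{k_\alpha N}k_\alpha L$ acting trivially on $k_\alpha L$ and on
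$\gr B$. Replace $A$ by $\sigma(A)$. Taking fixed points of $N^\vee$, we see
that our assumption on $N$ now holds for $[N,N]$. Since $L$ is solvable, we
eventually reach $N=1$.

(iii) By \cite[Chapter~5, Theorem~2.2]{Go}, we may write $P=\prod_iP_i$, with
$P_i$ an $L$-stable homocyclic group of exponent $p^i$, or trivial. Then
$\fg_{p^j}\cong\bigoplus_{i>j}k\otimes P_i/\Phi(P_i)$ as $kL$-modules. Decompose
$Q$ similarly, and let $L$ act on $Q$ through $\theta$. The map $\tau$ carries
$V$ to $V'$, and hence $\fg$ to $\fg'$. So the modules $P_i/\Phi(P_i)$ and
$Q_i/\Phi(Q_i)$ are isomorphic over $k$, and hence over $\bF_p$ by the
Noether--Deuring theorem. As $P_i$ and $Q_i$ are projective
$(\bZ/p^i)L$-modules, they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Fr}]
Let $q=p^n$. An automorphism of $kP$ which normalises $L$ and carries $\alpha$
to $\alpha^q$ induces an isomorphism
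$k_\alpha(P\rtimes L)\cong k_{\alpha^q}(P\rtimes L)$. An automorphism of $P$
with this property does the same over $\CO$. This gives the upper bounds. For
the lower bounds, reduce a Morita equivalence over $\CO$ to one over $k$, and
apply Theorem~\ref{th:rigid} with $(Q,M,\beta)=(P,L,\alpha^q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abelian inertial quotients.}

For an abelian $p'$-group $L$ we have
$H^2(L,k^\times)\cong\Hom(\Lambda^2L,k^\times)$; see \cite[\S2]{BKL}. In
particular, if $F$ is the field with $p^n$ elements, then
$H^2(F^\times\times F^\times,k^\times)$ is cyclic of order $p^n-1$. A generator
$\alpha$ satisfies $\alpha^{p^s}=\alpha$ if and only if $n$ divides $s$.

\begin{proof}[Proof of Theorem~\ref{th:growth}]
(i) Let $m_1,\dots,m_t$ be the dimensions of the simple summands of the
faithful $\bF_pL$-module $P/\Phi(P)$, and let $N$ be their least common
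multiple. Their sum is at most $d$, so $N\le g(d)$. The group $L$ embeds in
$\prod_i\bF_{p^{m_i}}^\times$, so its exponent divides $p^N-1$. Hence
$\alpha^{p^N}=\alpha$.

(ii) Let $F_i=\bF_p(\lambda_i)$ be the field with $p^{n_i}$ elements. Let
$z_1,\dots,z_{10}\in F_i^2$ be the vectors $(1,0)$, $(0,1)$, $(1,1)$,
$(1,\lambda_i)$, repeated once, twice, three times and four times respectively.
Define
\[ b_i\colon F_i^{10}\times F_i^{11}\to F_i^2,\qquad
b_i(x,y)=\sum_{j=1}^{10}x_jy_jz_j . \]
Let $P_i=F_i^{10}\times F_i^{11}\times F_i^2$, with multiplication
\[ (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+b_i(x,y')). \]
Then $P_i$ has class two, $D_2(P_i)=F_i^2$ and $D_3(P_i)=1$. The group
$L_i=F_i^\times\times F_i^\times$ acts faithfully on $P_i$ by
$(s,t)\cdot(x,y,z)=(sx,ty,stz)$. Put $P=\prod P_i$ and $L=\prod L_i$, and let
$\alpha$ be the product of generators of the groups $H^2(L_i,k^\times)$. Then
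$\alpha^{p^s}=\alpha$ if and only if $N=n_1\cdots n_r$ divides $s$. By
Theorem~\ref{th:Fr}\,(i), it suffices to show that a graded automorphism $\tau$
of $\gr kP$ which normalises $L$ must centralise it.

The weight spaces of $L$ on $V=k\otimes P/\Phi(P)$ are indexed by an integer $i$
and an embedding $\iota\colon F_i\to k$. For each pair there are two of them,
namely $X_{i,\iota}$, of dimension $10$ and weight $\iota(s_i)$, and
$Y_{i,\iota}$, of dimension $11$ and weight $\iota(t_i)$. These weights are all
distinct. The bracket on $X_{i,\iota}\times Y_{i,\iota}$ is the bilinear map
$\iota(b_i)$, with values in a copy of $k^2$ in $\fg_2$. The brackets between
all other pairs of weight spaces vanish.

The automorphism $\tau$ preserves $\fg$ and permutes the weight spaces,
preserving their dimensions and the orders $p^{n_i}-1$ of their weights. So it
sends $(X_{i,\iota},Y_{i,\iota})$ to some $(X_{i,\iota'},Y_{i,\iota'})$, and it
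induces an isomorphism from $\iota(b_i)$ to $\iota'(b_i)$. The composite of
$\iota(b_i)$ with a non-zero linear form on $k^2$ has a left radical of
dimension $1$, $2$, $3$ or $4$ exactly when the form kills $(1,0)$, $(0,1)$,
$(1,1)$ or $(1,\iota(\lambda_i))$ respectively. So the induced map
$k^2\to k^2$ preserves the first three lines, and is therefore scalar. It also
matches the fourth lines, so $\iota(\lambda_i)=\iota'(\lambda_i)$ and
$\iota=\iota'$. Thus $\tau$ preserves every weight space and centralises $L$.

For the last assertion, take the $n_i$ to be the prime power factors of
$g(\lfloor d/23\rfloor)$. Their sum is at most $\lfloor d/23\rfloor$.
\end{proof}

Let $kGb$ be a block. By the definition in \cite[\S3]{EaL}, a strong Frobenius
isomorphism of degree $s$ from $kGb$ to its $p^s$-th twist agrees on the centre
with the linear map induced by $x\mapsto x_p\,x_{p'}^{1/p^s}$, for $x\in G$. The
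strong Frobenius number is the least degree of such an isomorphism. It is a
lower bound for the strong Frobenius number over a discrete valuation ring. We
only use the fact that the displayed map on group elements fixes the class sums
of $p$-elements.

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Let $F$ be the field with $p^n$ elements, let $L=F^\times\times F^\times$, and
let $\alpha$ generate $H^2(L,k^\times)$. Choose $e$ with $p^e>|L|$, and let $L$
act coordinatewise on $P=(W(F)/p^e)^2$ through Teichm\"uller representatives.
Regard $k_\alpha(P\rtimes L)$ as a block of a central $p'$-extension of
$P\rtimes L$.

A strong Frobenius isomorphism of degree $s$ gives an isomorphism
$\varphi\colon k_\alpha(P\rtimes L)\to k_{\alpha^q}(P\rtimes L)$, with $q=p^s$,
which is the identity on $(kP)^L$. Put $A=\gr kP$. Since $|L|$ is prime to $p$,
the map $\gr\varphi$ is the identity on $A^L$. Apply Theorem~\ref{th:gr} to
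$X=\gr k_{\alpha^q}(P\rtimes L)$, with the left action given by $\gr\varphi$.
Each $a\in A^L$ is central, so $w\tau(a)=aw=wa$. Thus $\tau$ fixes $A^L$
pointwise.

Now $A=S(V)/(v^{p^e}\mid v\in V)$ agrees with $S(V)$ in degrees at most $|L|$.
The ring $S(V)^L$ is generated in those degrees: in a basis of eigenvectors,
every invariant monomial of larger degree has a non-constant invariant proper
divisor. So the linear map $\tau|_V$ fixes $S(V)^L$, and it belongs to $L$ by
Galois theory. As $L$ is abelian, $\theta$ is the identity. Hence
$\alpha^q=\alpha$, and $n$ divides $s$.
\end{proof}

\end{document}
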